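\documentclass[conference,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\tv}[1]{\left\|#1\right\|_{TV}}

\begin{document}

\title{Secure Cascade Channel Synthesis by Rejection Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Satpathy and Cuff on the rates of communication and common randomness needed for secure channel synthesis along a cascade. The first node draws two auxiliary sequences by rejection sampling and sends their indices under a one-time pad. The rest of the common randomness selects the sampler's seed from a fixed list. A geometric series and the variance of an average replace the superposition soft-covering argument of earlier proofs. The resulting messages are exactly independent of the synthesized sequences, and the first node is deterministic. We also give a complete converse with the stated cardinality bounds, and carry the proof over to longer cascades.
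\end{abstract}

\section{Introduction}

Channel synthesis measures correlation by the resources needed to reproduce it at a distance. The subject goes back to Wyner's common information \cite{Wyner}. For two nodes, Cuff \cite{DCS} and Bennett et al.\ \cite{BDHSW} determined how communication trades against common randomness; see \cite{Li} for a survey. Satpathy and Cuff \cite{SC13,SC16} solved the cascade problem of Fig.~\ref{fig}, in which the messages are public and must reveal nothing about the sequences.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,box/.style={draw,minimum width=16mm,minimum height=7mm}]
\node[box] (a) at (0,0) {Node 1};
\node[box] (b) at (3.5,0) {Node 2};
\node[box] (c) at (7,0) {Node 3};
\node (k) at (3.5,1.3) {$K$};
\node (x) at (0,-1.1) {$X^n$};
\node (y) at (3.5,-1.1) {$Y^n$};
\node (z) at (7,-1.1) {$Z^n$};
\draw[->] (a) -- node[below] {$J_1$} (b);
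\draw[->] (b) -- node[below] {$J_2$} (c);
\draw[->] (x) -- (a);
\draw[->] (b) -- (y);
\draw[->] (c) -- (z);
\draw[->,dashed] (k) -- (a);
\draw[->,dashed] (k) -- (b);
\draw[->,dashed] (k) -- (c);
\end{tikzpicture}
\caption{The key $K$ and the messages $J_1,J_2$ have rates $R_0,R_1,R_2$. An eavesdropper sees the messages but not the key.}
\label{fig}
\end{figure}

Their achievability proof starts from an idealized distribution in which $X^n$ is generated from a superposition codebook. A superposition soft-covering lemma, taken from \cite{DCS} in \cite{SC13} and from \cite{GA} in \cite{SC16}, shows that this artificial source is nearly iid and independent of the key. That allows the first node's operation to be reversed into an encoder. A second covering argument, with the messages held fixed, gives secrecy. Vellambi, Kliewer and Bloch \cite{VKB} also use layered resolvability codes and a reversal of the first node, for the problem without secrecy.

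The proof below needs neither the superposition lemma nor the idealized distribution, and secrecy requires no estimate. The encoder acts on the true source from the start. Layering costs nothing extra, because running two rejection samplers in succession just multiplies their probabilities. The size of the key is then settled by one variance bound, in which the messages do not appear.

The ingredients are known, and our contribution is to combine them for the cascade. Rejection sampling \cite{vN} is a standard tool for channel simulation \cite{HJMR,CRBT}. Replacing unlimited shared randomness by a few sampled seeds is due to Newman \cite{Newman}; see also Winter \cite{Winter}. The closest precedent is the two-node proof of Bennett et al.\ \cite{BDHSW}, who first simulate a channel to an auxiliary variable and then derandomize. Cuff \cite[Sec.~III-C]{DCS} showed that a one-time pad is optimal for two nodes. Our converse keeps the auxiliary variables of \cite{SC13}, and handles the approximation error by coupling and Fano's inequality, as in \cite{Zhang}.

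Sections II and III state the problem and the theorem, and Section IV interprets the rates. Sections V and VI contain the proof. Section VII treats two extensions.

\section{Preliminaries and Problem Definition}

\subsection{Notation}

Alphabets are finite and denoted by script letters, logarithms are to base 2, and $[m]=\{1,\dots,m\}$. We abbreviate $A=(X,Y,Z)$ and $a=(x,y,z)$, so that $|\A|=|\mathcal X||\mathcal Y||\mathcal Z|$. The $n$-fold product of $Q$ is $Q^n$, and $H_Q$ denotes entropy under $Q$. Conditional distributions given null events are fixed arbitrarily. With $r^+=\max(r,0)$, total variation distance is
\begin{equation}
\tv{P-Q}=\frac12\sum_a|P(a)-Q(a)|=\sum_{a:Q(a)>0}Q(a)\left(1-\frac{P(a)}{Q(a)}\right)^{+}.\label{tv}
\end{equation}

\subsection{Problem-Specific Definitions}

Fix a target distribution $Q_A=Q_XQ_{YZ|X}$. The source is $X^n\sim Q_X^n$. The key $K$ is uniform and independent of $X^n$, and each node has private randomness.

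\begin{definition}
A \emph{code} of length $n$ and rates $(R_0,R_1,R_2)$ has a key $K$ and messages $J_1,J_2$ of $\lceil nR_0\rceil$, $\lceil nR_1\rceil$ and $\lceil nR_2\rceil$ bits.\footnote{The rounding convention does not affect the region: a uniform key on $M'$ values, reduced modulo $M$, is within $M/M'$ of uniform.} It consists of one conditional distribution for each node, and induces the joint distribution
\begin{equation}
Q_X^n(x^n)\,P(k)\,P(j_1|x^n,k)\,P(y^n,j_2|j_1,k)\,P(z^n|j_2,k).\label{code}
\end{equation}
Writing $J=(J_1,J_2)$, its \emph{error} is $\epsilon=\tv{P_{A^nJ}-Q_A^nP_J}$.
\end{definition}

\begin{definition}
A rate triple is \emph{achievable} if there are codes at those rates whose error tends to zero as $n\to\infty$. The closure of the set of achievable triples is $\C$.
\end{definition}

In \eqref{code}, node 2 may use the same private randomness for $Y^n$ and $J_2$. Our converse permits this and our codes do not use it, so the proof covers the definitions of both \cite{SC13} and \cite{SC16}.

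\section{Main Result}

Let $D$ be the set of distributions of $(X,Y,Z,U,V)$ with $A\sim Q_A$ that satisfy the Markov chains
\begin{equation}
X-(U,V)-Y,\qquad (X,Y,U)-V-Z\label{markov}
\end{equation}
and the cardinality bounds
\begin{equation}
|\V|\le|\A|+3,\qquad|\U|\le|\A||\V|+2.\label{card}
\end{equation}
Let $D'$ consist of the members of $D$ with $H(V|U)=0$. Define $\s_D$ as the set of triples that satisfy
\begin{equation}
R_1\ge I(X;U,V),\qquad R_2\ge I(X;V),\qquad R_0\ge I(X,Y,Z;U,V)\label{rates}
\end{equation}
for some distribution in $D$, and define $\s_{D'}$ likewise.

\begin{theorem}[Satpathy and Cuff {\cite[Theorem 1]{SC13}}]\label{thm}
$\C=\s_D=\s_{D'}$.
\end{theorem}

Since $\s_{D'}\subseteq\s_D$, it suffices to prove $\C\subseteq\s_{D'}$ (Section V) and $\s_D\subseteq\C$ (Section VI).

\section{Observations and Examples}

The code is a literal reading of the chain rule
\begin{equation}
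I(X,Y,Z;U,V)=I(X;V)+I(X;U|V)+I(Y,Z;U,V|X).\label{chain}
\end{equation}
The first term is the rate of an index for $V^n$, which crosses both links. The second is the rate of an index for $U^n$, which crosses only the first link. Padding the two indices takes the same amount of key. The third term is the rate of the list of seeds, which must be long enough to give $(Y^n,Z^n)$ the right distribution for a given source sequence.

For example, in the task assignment problem of \cite{SC13} with three tasks, $(X,Y,Z)$ is a uniformly random permutation of $(1,2,3)$. With $(U,V)=(Y,Z)$, the three terms are $\log3-1$, $1$ and $1$. Thus $\log 3$ bits of key per symbol go to the pads, and one more bit selects the seed.

\section{Converse}

\subsection{Entropy Bounds}

Take a code of length $n$ and error $\epsilon$. Let $T$ be uniform on $[n]$ and independent of everything else, and put
\[
V=(J_2,K,T),\qquad U=(J_1,V).
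\]
By \eqref{code}, the sequences $X^n,Y^n,Z^n$ are independent given $(J,K)$, and the conditional law of $Z^n$ depends only on $(J_2,K)$. Hence the law of $(A_T,U,V)$ satisfies
\begin{equation}
V=f(U),\qquad P(x,y,z|u)=P(x|u)\,P(y|u)\,\kappa(z|f(u))\label{form}
\end{equation}
for some function $f$ and channel $\kappa$. This is equivalent to \eqref{markov} together with $H(V|U)=0$.

For each $j$, take a maximal coupling of $P_{A^n|J=j}$ with $Q_A^n$. This gives a sequence $\tilde A^n\sim Q_A^n$, independent of $J$, with $\Pr[\tilde A^n\ne A^n]=\epsilon$. Therefore $\tv{P_{A_T}-Q_A}\le\epsilon$, and Fano's inequality gives
\begin{equation}
nH_Q(A)=H(\tilde A^n|J)\le H(A^n|J)+H(\tilde A^n|A^n)\le H(A^n|J)+1+n\epsilon\log|\A|.\label{fano}
\end{equation}
Subadditivity of entropy now yields
\begin{align}
nR_2+1&\ge I(X^n;J_2|K)\ge n\,[H_Q(X)-H(X_T|V)],\label{c2}\\
nR_1+1&\ge I(X^n;J_1|K)=I(X^n;J|K)\ge n\,[H_Q(X)-H(X_T|U)],\label{c1}\\
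nR_0+1&\ge I(A^n;K|J)\ge n\,[H_Q(A)-H(A_T|U)]-1-n\epsilon\log|\A|.\label{c0}
\end{align}
The first two lines use the independence of $X^n$ and $K$, the second also uses $X^n-(J_1,K)-J_2$, and the third uses \eqref{fano}.

\subsection{Cardinality Bounds}

The usual support argument \cite{CK} can be arranged so that $V$ stays a function of $U$.

\begin{lemma}\label{support}
For each law of $(A,U,V)$ satisfying \eqref{form}, there is one satisfying both \eqref{form} and \eqref{card} with the same $P_A$, $H(X|V)$, $H(X|U)$ and $H(A|U)$.
\end{lemma}

\begin{proof}
A nonnegative combination of vectors in $\mathbb R^d$ can be rewritten as a nonnegative combination of at most $d$ of them. Indeed, while more than $d$ weights are positive, we can move the weights along a linear dependence until one vanishes. We use this twice, keeping $f$ and $P(a|u)$ fixed, which preserves \eqref{form}.

First fix $P(u|v)$ and vary the weights $P(v)$. The $|\A|+3$ quantities $P(a)$, $H(X|V)$, $H(X|U)$, $H(A|U)$ are linear in these weights, so they can be preserved with at most $|\A|+3$ values of $V$. Discard the other values.

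Next vary the weights $P(u)$. The $|\A||\V|+2$ quantities $P(a,v)$, $H(X|U)$, $H(A|U)$ are linear in these weights, so they can be preserved with at most $|\A||\V|+2$ values of $U$. Preserving $P(a,v)$ also preserves $P_A$ and $H(X|V)$. In both steps the new weights sum to one because the $P(a)$ do.
\end{proof}

\subsection{Passing to the Limit}

Given a point of $\C$, choose codes whose rates tend to that point, with $n\to\infty$ and $\epsilon\to0$. Apply Lemma~\ref{support} to each law of $(A_T,U,V)$. The resulting laws can all be placed on the largest alphabets allowed by \eqref{card}, so a subsequence converges. Its limit has marginal $Q_A$. By continuity, it also has
\[
I(X;Y|U,V)=I(X,Y,U;Z|V)=H(V|U)=0,
\]
so it lies in $D'$. Dividing \eqref{c2}--\eqref{c0} by $n$ and taking the limit gives \eqref{rates}. Thus $\C\subseteq\s_{D'}$. \qed

\section{Achievability}

\subsection{Rejection Sampling}

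Fix a distribution $q$ and positive integers $\alpha,N$. A \emph{$(q,\alpha)$-sampler} consists of a list $W_1,\dots,W_{N\alpha}$ drawn from $q$ and thresholds $\theta_1,\dots,\theta_{N\alpha}$ uniform on $[0,1]$, all independent. Given a distribution $p$ as input, it selects the first index $i$ with
\[
\theta_i\,\alpha\, q(W_i)\le p(W_i),
\]
or index $1$ if there is none. The list does not depend on $p$, so anyone who holds the sampler can recover the selected entry from its index.

\begin{lemma}\label{reject}
If $p(w)\le\alpha q(w)$, the selected entry equals $w$ with probability at least $(1-e^{-N})\,p(w)$.
\end{lemma}

\begin{proof}
A given entry equals $w'$ and passes the test with probability $\min\{q(w'),p(w')/\alpha\}$. Summing over $w'$, it passes with probability at most $1/\alpha$. So $w$ is selected with probability at least
\[
\sum_{i=1}^{N\alpha}\Big(1-\frac1\alpha\Big)^{i-1}\frac{p(w)}{\alpha}=\Big(1-\Big(1-\frac1\alpha\Big)^{N\alpha}\Big)p(w)\ge(1-e^{-N})\,p(w).\qedhere
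\]
\end{proof}

\subsection{A One-Shot Code}

We build a code for one source symbol, and later take that symbol to be a block.

\begin{lemma}\label{oneshot}
Let $Q_{XYZUV}$ satisfy \eqref{markov}, and let $\alpha,\beta,\gamma,N$ be positive integers. Let $\G$ be the set of points in the support of $Q$ at which
\begin{equation}
\frac{Q(v|x)}{Q(v)}\le\alpha,\qquad\frac{Q(u|x,v)}{Q(u|v)}\le\beta,\qquad\frac{Q(y,z|x,u,v)}{Q(y,z|x)}\le\gamma.\label{good}
\end{equation}
There is a code in which $J_2$, $J_1$ and $K$ take $N\alpha$, $N^2\alpha\beta$ and $N^3\alpha\beta\gamma$ values respectively, $J$ is independent of $A$, and
\begin{equation}
\tv{P_A-Q_A}\le Q(\G^c)+2e^{-N}+N^{-1/2}.\label{bound}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Seeds.} A seed consists of a $(Q_V,\alpha)$-sampler and, for every $v$, a $(Q_{U|V=v},\beta)$-sampler, all independent. To run a seed on $x$, give $Q_{V|X=x}$ to the first sampler, which selects an index $i$ and an entry $v$. Then give $Q_{U|X=x,V=v}$ to the sampler belonging to $v$, which selects an index $j$ and an entry $u$. Call the result $w(x)=(u,v)$. Given the seed, $i$ determines $v$, and $(i,j)$ determines $(u,v)$. By Lemma~\ref{reject} and independence, whenever $(x,y,z,u,v)\in\G$,
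\begin{equation}
\Pr[w(x)=(u,v)]\ge(1-e^{-N})^2\,Q(v|x)\,Q(u|x,v)\ge(1-2e^{-N})\,Q(u,v|x).\label{seed}
\end{equation}

\emph{The code.} Fix $N\gamma$ seeds as part of the code, with associated maps $w_1,\dots,w_{N\gamma}$. The key $(L,K',K'')$ is uniform on $[N\gamma]\times\mathbb Z_{N\alpha}\times\mathbb Z_{N\beta}$.
\begin{itemize}
\item Node 1 runs seed $L$ on $X$ and sends $J_1=(i+K',\,j+K'')$.
\item Node 2 recovers $(u,v)$, draws $Y\sim Q_{Y|U=u,V=v}$, and forwards $J_2=i+K'$.
\item Node 3 recovers $v$ and draws $Z\sim Q_{Z|V=v}$.
\end{itemize}
The pads cancel in decoding, so $(K',K'')$ is independent of $(i,j,A)$. Hence $J_1$ is uniform and independent of $A$. As $J_2$ is part of $J_1$, the pair $J$ is independent of $A$.

By \eqref{markov}, $Q(y|u,v)Q(z|v)=Q(y,z|u,v)=Q(y,z|x,u,v)$ whenever the conditioning has positive probability. In particular, the code induces
\begin{equation}
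P(y,z|x)=\frac1{N\gamma}\sum_{\ell=1}^{N\gamma}Q(y,z|w_\ell(x)).\label{average}
\end{equation}

\emph{Choosing the seeds.} Draw the seeds independently. Fix $a=(x,y,z)$ with $Q(a)>0$, and put
\[
\xi_\ell=\frac{Q(y,z|w_\ell(x))}{Q(y,z|x)}\,\mathbf 1\{(a,w_\ell(x))\in\G\}.
\]
These variables are iid, and they lie in $[0,\gamma]$ by \eqref{good}. By \eqref{seed},
\[
\E\,\xi_\ell\ge(1-2e^{-N})\sum_{w:(a,w)\in\G}\frac{Q(w|x)\,Q(y,z|x,w)}{Q(y,z|x)}=(1-2e^{-N})\,Q(\G|a)=:\mu.
\]
Multiply all the $\xi_\ell$ by a constant in $[0,1]$ to make their mean exactly $\mu$, and let $\bar\xi$ be their average. Since $0\le\mu\le1$, the variance of $\bar\xi$ is at most $\gamma\mu/(N\gamma)\le1/N$. Also $P(a)/Q(a)\ge\bar\xi$, by \eqref{average} and $P_X=Q_X$. Therefore
\[
\E\left(1-\frac{P(a)}{Q(a)}\right)^{+}\le1-\mu+\E|\bar\xi-\mu|\le Q(\G^c|a)+2e^{-N}+N^{-1/2}.
\]
Averaging over $a\sim Q_A$ and using \eqref{tv} shows that \eqref{bound} holds in expectation. It therefore holds for some choice of seeds.
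\end{proof}

\subsection{Passing to Blocks}

Let $(R_0,R_1,R_2)$ satisfy \eqref{rates} for some $Q\in D$, and let $\delta>0$. Apply Lemma~\ref{oneshot} to $Q^n$ with
\[
\alpha=2^{\lceil n(I(X;V)+\delta)\rceil},\quad
\beta=2^{\lceil n(I(X;U|V)+\delta)\rceil},\quad
\gamma=2^{\lceil n(I(Y,Z;U,V|X)+\delta)\rceil},\quad
N=2^{\lceil n\delta\rceil}.
\]
Under $Q^n$, the logarithms of the three ratios in \eqref{good} are sums of $n$ iid terms, with respective means $I(X;V)$, $I(X;U|V)$ and $I(Y,Z;U,V|X)$. The weak law of large numbers gives $Q^n(\G^c)\to0$. Since $J$ is independent of $A^n$, the error of the code equals $\tv{P_{A^n}-Q_A^n}$, and this tends to zero by \eqref{bound}.

By the chain rule, $J_2$, $J_1$ and $K$ use
\[
I(X;V)+2\delta,\qquad I(X;U,V)+4\delta,\qquad I(X,Y,Z;U,V)+6\delta
\]
bits per symbol, up to $O(1/n)$. Surplus bits can be left unused, so $(R_0+7\delta,R_1+7\delta,R_2+7\delta)$ is achievable. Letting $\delta\to0$ gives $\s_D\subseteq\C$, and Theorem~\ref{thm} is proved. \qed

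\subsection{Comment on Achievability}

The proof gives slightly more than the theorem asks. The region is unchanged if we require the messages to be exactly independent of $(X^n,Y^n,Z^n)$ and node 1 to use no private randomness. The variance step is the familiar second-moment estimate for single-layer soft covering. It suffices here because it is applied with the source value fixed, when each seed contributes one independent pair $w_\ell(x)$, however many layers were used to produce that pair.

\section{Extensions}

\subsection{Arbitrarily Long Cascades}

The same proof recovers the region of \cite[Sec.~VII-A]{SC13} for $m\ge3$ nodes with outputs $Y_1,\dots,Y_{m-1}$. Write $A=(X,Y_1,\dots,Y_{m-1})$. The constraints are $R_i\ge I(X;U_i)$ for $i\in[m-1]$ and $R_0\ge I(A;U_1)$. Here $A$ has the target law, each $U_{i+1}$ is a function of $U_i$, the variable $U_m$ is constant, and
\[
P(a|u_1)=P(x|u_1)\prod_{i=1}^{m-1}P(y_i|u_i).
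\]

For the converse, take $U_i=(J_i,\dots,J_{m-1},K,T)$. Then \eqref{c1} holds for each link and \eqref{c0} holds with $U=U_1$. Reweight $U_{m-1},\dots,U_1$ in turn as in Lemma~\ref{support}. At stage $i$, preserve $P(a,u_{i+1})$, $H(A|U_1)$ and $H(X|U_1),\dots,H(X|U_i)$. This gives $|\U_i|\le|\A||\U_{i+1}|+i+1$, which is within the bounds of \cite{SC13}, and the limit is taken as before.

For achievability, a seed selects $u_{m-1},\dots,u_1$ in turn. It selects $u_i$ from a list drawn from $Q(u_i|u_{i+1})$, with input $Q(u_i|x,u_{i+1})$, at rate $I(X;U_i|U_{i+1})$. Link $i$ carries the padded indices of $u_i,\dots,u_{m-1}$, whose rates add up to $I(X;U_i)$. The term $2e^{-N}$ becomes $(m-1)e^{-N}$, and the variance step is unchanged.

\subsection{No Eavesdropper}

If secrecy is not required, the pads can be omitted. The same messages then work with key rate $I(Y,Z;U,V|X)$, which is a corner of the inner bound in \cite[Sec.~VII-B]{SC13}. Theorem~\ref{thm} thus says that an optimal secure code can be obtained by encrypting a code for this corner. We make no claim about the optimal region without secrecy.

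\end{document}
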